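\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bL}{{\boldsymbol\Lambda}}

\begin{document}

\title[Intertwining dilations from an energy inequality]
{Intertwining and And\^o dilations on noncommutative domains
from an energy inequality}
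\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Popescu's intertwining dilation
theorem for noncommutative regular domains $\cD_f$, including the
transfer function formula for the dilation associated with an arbitrary
unitary extension of the defect isometry. The proof rests on a single
telescoping inequality, which shows that the output of a contractive
linear system is determined by its input whenever the state decays.
Contractive extensions are allowed as well.

The version for noncommutative varieties, the commutant lifting theorem
for pure tuples, and the And\^o type dilations, inequalities, and
universal models for bi-domains are then deduced.
\end{abstract}

\maketitle

\section*{Introduction}

Von Neumann's inequality \cite{vN} remains true for two commuting
contractions, as And\^o \cite{An} showed by dilating them simultaneously.
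Closely tied to his result is the commutant lifting theorem of Sarason
\cite{S} and Sz.-Nagy--Foia\c s \cite{SzF}. For matrices without
unimodular eigenvalues, Agler and McCarthy \cite{AM} replaced the bidisk
in And\^o's inequality by a distinguished variety. Das and Sarkar
\cite{DS} extended their work by realizing the dilation as the transfer
function of a unitary built from the defect operators. Popescu carried
this construction to row contractions in \cite{Po-ball}, and to
noncommutative regular domains in \cite{Po}.

Let $f=\sum a_\alpha Z_\alpha$ be a positive regular polynomial, and let
$\cD_f(\cH)$ be the set of tuples $\bT=(T_1,\ldots,T_n)$ on $\cH$ with
$\sum a_\alpha T_\alpha T_\alpha^*\le I$. The central result of
\cite{Po} is the intertwining dilation theorem
\cite[Theorem 2.4]{Po}. Suppose that $\bT$ is a pure element of $\cD_f$,
that $\bT'$ is any element of $\cD_f$, and that a tuple $\bY$ in a second
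domain $\cD_g$, $g=\sum c_\beta Z'_\beta$, intertwines them. Their defect
operators determine an isometry. The theorem says that, for \emph{every}
unitary extension $U$ of this isometry, the transfer function
$\varphi_{U^*}(\bL)=[\varphi_{(\beta)}(\bL)]_\beta$ is a contractive
multi-analytic operator and
$$
\sqrt{c_\beta}\,K_{\bT'}Y_\beta^*=\varphi_{(\beta)}(\bL)^*K_\bT ,
$$
where $K_\bT$ and $K_{\bT'}$ are the Poisson kernels. The And\^o type
results of \cite{Po} are all derived from this relation.

The proofs in \cite{DS} and \cite{Po} have three steps. The left-hand
side is expanded in a series by repeated substitution, the transfer
function is shown to be contractive by a separate resolvent identity, and
the Fourier coefficients of the two sides are matched. In \cite{Po} the
first and last steps involve nested block diagonal operators indexed by
tuples of words. The mere existence of a lifting for pure tuples was
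known earlier \cite{Po-domains}, and can also be reached through
Parrott's lemma (Arias \cite{Ar}, Good \cite{G}), but an existence
theorem does not give the formula for a prescribed $U$. For related
lifting theorems on the commutative and noncommutative balls, see
\cite{BBD} and \cite{BP}.

The goal of this paper is to replace the three steps by one estimate. We
regard $U$ as a linear system with input $u$, state $x$, and output $y$,
and observe that $\|y\|\le\|u\|$ as soon as the state decays. Applied to
finitely supported inputs, this says that the transfer function is
contractive. Applied to the difference of two trajectories, it says that
the transfer function computes the output of every trajectory with
decaying state. The defining relation of $U$ exhibits $K_\bT h$ and
$(\sqrt{c_\beta}K_{\bT'}Y_\beta^*h)_\beta$ as the input and output of
such a trajectory, and the theorem follows. No coefficient of the
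transfer function is ever computed, and no dilation, lifting, or
realization theorem is used.

The ingredients have a long history. The defect isometry is taken from
\cite{DS} and \cite{Po}. It is an instance of the lurking isometry
method; see \cite{BTV} and \cite{BB}. Summing an energy balance along a
trajectory is the basic argument in the theory of dissipative systems
\cite{W}. A close one-variable relative of our Lemma \ref{energy} is
\cite[Proposition 4.1]{BGH}, and systems evolving along a free semigroup
are studied in \cite{BV} and \cite{BH}. What we add is the use of this
argument as a uniqueness principle that yields the intertwining relation,
together with a grading by the powers of $f$, rather than by word length,
under which the weights need no separate treatment.

Section 1 fixes coordinates on the Fock space. Section 2 contains the
proof of the intertwining dilation theorem. In Section 3 we pass to
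noncommutative varieties, and in Section 4 we recover the And\^o type
dilations and inequalities. The statements in these last two sections are
due to Popescu \cite{Po}, \cite{Po-domains}.

\section{Preliminaries on weighted Fock spaces and Poisson kernels}

The objects in this section come from \cite{Po-domains}. We describe them
in coordinates in which the adjoints of the creation operators carry no
weights, and verify the few properties that we need.

Let $\FF_n^+$ be the set of words in the letters $1,\ldots,n$, including
the empty word. The length of $w$ is $|w|$ and its reverse is $\tilde w$.
We write $T_w:=T_{i_1}\cdots T_{i_m}$ for $w=i_1\cdots i_m$, the empty
product being $I$. Fix a \emph{positive regular} polynomial
$$
f=\sum_{\alpha\in\Sigma}a_\alpha Z_\alpha,\qquad
\Sigma:=\{\alpha\in\FF_n^+:\ 1\le|\alpha|\le k\},
$$
which means that all $a_\alpha\ge0$ and $a_1,\ldots,a_n>0$. For
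$\bT\in B(\cH)^n$ put
$\Phi_\bT(Q):=\sum_{\alpha}a_\alpha T_\alpha QT_\alpha^*$. Then
$\bT\in\cD_f(\cH)$ when $\Phi_\bT(I)\le I$, and such a tuple is
\emph{pure} when $\Phi_\bT^j(I)\to0$ strongly. Its defect operator is
$\Delta_\bT:=(I-\Phi_\bT(I))^{1/2}$, and its defect space is
$\cD_\bT:=\overline{\Delta_\bT\cH}$.

For $j\ge0$ write $f^j=\sum_w a_w^{(j)}Z_w$. Since $a_w^{(j)}=0$ for
$j>|w|$, the number $b_w:=\sum_j a_w^{(j)}$ is finite, and it is
positive. For an arbitrary family $u=(u_w)_{w\in\FF_n^+}$ of vectors in a
Hilbert space $\cG$, set
$$
\|u\|_j^2:=\sum_w a_w^{(j)}\|u_w\|^2,\qquad
\|u\|^2:=\sum_{j\ge0}\|u\|_j^2=\sum_w b_w\|u_w\|^2 .
$$
Each $\|\cdot\|_j$ is a seminorm given by a finite sum. From
$f^{j+1}=f^jf$ we get
\begin{equation}\label{step}
\|u\|_{j+1}^2=\sum_w a_w^{(j)}\sum_{\alpha\in\Sigma}a_\alpha
\|u_{w\alpha}\|^2 .
\end{equation}

Let $F(\cG)$ be the Hilbert space of families with $\|u\|<\infty$. The
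map $u\mapsto\sum_w\sqrt{b_w}\,e_w\otimes u_w$ identifies it with the
space $F^2(H_n)\otimes\cG$ of \cite{Po}. The weighted left and right
creation operators $\bW=(W_i)$ and $\bL=(\Lambda_i)$ become
$$
(W_i^*u)_w=u_{iw},\qquad(\Lambda_i^*u)_w=u_{wi},\qquad i=1,\ldots,n.
$$
They are bounded because $b_{iw},b_{wi}\ge a_ib_w$, and each $W_i$
commutes with each $\Lambda_l$. We suppress identity factors in tensor
products; thus an operator defined on $\cG$ acts on $F(\cG)$ coordinate
by coordinate. An operator from $F(\cG')$ to $F(\cG)$ is
\emph{multi-analytic} if it intertwines the $W_i$.

For a Hilbert space $\cX$, let $\cX^\Sigma:=\bigoplus_{\alpha\in\Sigma}\cX$.
For $0\le r\le1$ consider the row
$$
\Gamma_r:=\big[r^{|\alpha|}\sqrt{a_\alpha}\,\Lambda_{\tilde\alpha}
\big]_{\alpha\in\Sigma}:F(\cX^\Sigma)\to F(\cX),\qquad
(\Gamma_r^*x)_w=\big(r^{|\alpha|}\sqrt{a_\alpha}\,x_{w\alpha}
\big)_{\alpha\in\Sigma}.
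$$
Summing \eqref{step} over $j$ shows that $\|\Gamma_r\|\le r$.

Finally, $\Phi_\bT^j(Q)=\sum_wa_w^{(j)}T_wQT_w^*$, so for
$R\in B(\cH)$ and $h\in\cH$,
\begin{equation}\label{orbit}
\big\|(RT_w^*h)_w\big\|_j^2=\big\langle\Phi_\bT^j(R^*R)h,h\big\rangle .
\end{equation}
The \emph{Poisson kernel} of $\bT\in\cD_f(\cH)$ is defined by
$K_\bT h:=(\Delta_\bT T_w^*h)_w$. By \eqref{orbit},
$\|K_\bT h\|^2=\|h\|^2-\lim_j\langle\Phi_\bT^j(I)h,h\rangle$. Hence
$K_\bT:\cH\to F(\cD_\bT)$ is a contraction, and it is an isometry when
$\bT$ is pure. Since $T_w^*T_i^*=T_{iw}^*$, we have
\begin{equation}\label{poisson}
K_\bT T_i^*=W_i^*K_\bT,\qquad i=1,\ldots,n.
\end{equation}

\section{Stable trajectories and the intertwining dilation theorem}

In this section we prove the main theorem. Let $\cG,\cG',\cX$ be Hilbert
spaces and let
$$
U=\begin{bmatrix}A&B\\C&D\end{bmatrix}:
\cG\oplus\cX^\Sigma\to\cG'\oplus\cX
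$$
be a contraction. A \emph{trajectory} of $U$ is a triple $(u,x,y)$ of
families in $\cG$, $\cX$, $\cG'$, respectively, such that
\begin{equation}\label{traj}
U\big(u_w\oplus(\sqrt{a_\alpha}\,x_{w\alpha})_{\alpha\in\Sigma}\big)
=y_w\oplus x_w,\qquad w\in\FF_n^+ .
\end{equation}
We call it \emph{stable} if $\|x\|_j\to0$ as $j\to\infty$. We do not
require $\|x\|<\infty$. The stable trajectories form a vector space, and
any trajectory with $x$ finitely supported is stable.

\begin{lemma}\label{energy}
Every stable trajectory of a contraction satisfies $\|y\|\le\|u\|$.
\end{lemma}

\begin{proof}
By \eqref{traj},
$\|y_w\|^2+\|x_w\|^2\le\|u_w\|^2+\sum_\alpha a_\alpha\|x_{w\alpha}\|^2$.
Multiply by $a_w^{(j)}$, sum over $w$, and use \eqref{step} to obtain
$$
\|y\|_j^2+\|x\|_j^2\le\|u\|_j^2+\|x\|_{j+1}^2 .
$$
Hence $\sum_{j<N}\|y\|_j^2\le\|u\|^2+\|x\|_N^2$. Now let $N\to\infty$.
\end{proof}

For $0\le r<1$, the \emph{transfer function} of $U^*$ is
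\begin{equation}\label{transfer}
\varphi_{U^*}(r\bL):=A^*+C^*(I-\Gamma_rD^*)^{-1}\Gamma_rB^*:
F(\cG')\to F(\cG).
\end{equation}
As $\|\Gamma_r\|<1$, it is a norm limit of polynomials in $\bL$ with
coefficients in $B(\cG',\cG)$, and so it is multi-analytic.

\begin{lemma}\label{output}
The limit
$\varphi_{U^*}(\bL):=\text{\rm SOT-}\lim_{r\to1}\varphi_{U^*}(r\bL)$
exists and is a multi-analytic contraction. If $(u,x,y)$ is a stable
trajectory of $U$ with $u\in F(\cG)$, then $y=\varphi_{U^*}(\bL)^*u$.
\end{lemma}

\begin{proof}
For $0\le r\le1$ and finitely supported $v\in F(\cG)$, put
$$
s:=\sum_{m\ge0}(D\Gamma_r^*)^mCv,\qquad L_rv:=Av+B\Gamma_r^*s .
$$
Since $\Gamma_r^*$ lowers the maximal length of a word in the support,
the sum is finite and $s$ is finitely supported. Also
$s=Cv+D\Gamma_r^*s$. Thus $(v,s,L_rv)$ is a stable trajectory of the
contraction $U(I\oplus\bigoplus_\alpha r^{|\alpha|}I)$. By Lemma
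\ref{energy}, $L_r$ extends to a contraction on $F(\cG)$. For $r<1$ it is
the adjoint of \eqref{transfer}.

Let $(G_rv)_w:=r^{|w|}v_w$. From $\Gamma_1^*G_r=G_r\Gamma_r^*$ we get
$L_1G_r=G_rL_r$. As $G_r$ is self-adjoint and tends strongly to $I$,
$$
L_r^*-L_1^*=L_r^*(I-G_r)+(G_r-I)L_1^*\longrightarrow0
\quad\text{strongly as }r\to1 .
$$
This proves the first assertion, with $\varphi_{U^*}(\bL)=L_1^*$.

For the second, take $r=1$ and subtract $(v,s,L_1v)$ from $(u,x,y)$.
Lemma \ref{energy} gives $\|y-L_1v\|\le\|u-v\|$ for every finitely
supported $v$. Letting $v\to u$, we obtain $y=L_1u$.
\end{proof}

Now let $\bT\in\cD_f(\cH)$ and $\bT'\in\cD_f(\cH')$. An
\emph{intertwining row contraction} is a finite family
$\bX=(X_\beta)_{\beta\in S}$ in $B(\cH',\cH)$ such that
$$
\sum_{\beta}X_\beta X_\beta^*\le I,\qquad
X_\beta T_i'=T_iX_\beta\quad(\beta\in S,\ i=1,\ldots,n).
$$
Put $\Delta_\bX:=(I-\sum_\beta X_\beta X_\beta^*)^{1/2}$ and
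$\cD_\bX:=\overline{\Delta_\bX\cH}$. Then
$$
\Delta_\bT^2+\Phi_\bT(\Delta_\bX^2)
=I-\sum_\beta X_\beta\Phi_{\bT'}(I)X_\beta^*
=\sum_\beta X_\beta\Delta_{\bT'}^2X_\beta^*+\Delta_\bX^2 .
$$
Consequently, the rule
\begin{equation}\label{iso}
U\big(\Delta_\bT h\oplus(\sqrt{a_\alpha}\,\Delta_\bX T_\alpha^*h)
_{\alpha\in\Sigma}\big)
=(\Delta_{\bT'}X_\beta^*h)_{\beta\in S}\oplus\Delta_\bX h,
\qquad h\in\cH,
\end{equation}
defines an isometry on the vectors indicated. We call \emph{admissible}
any contraction
$$
U:\cD_\bT\oplus\cX^\Sigma\to\cD_{\bT'}^{\,S}\oplus\cX,\qquad
\cX\supseteq\cD_\bX,
$$
that satisfies \eqref{iso}. One exists, since the isometry can be
extended by zero. All the unitary extensions considered in \cite{Po},
where $\cX=\cD_\bX$ or $\cX=\cD_\bX\oplus\cK$, are admissible. For
admissible $U$ we write $\varphi_{U^*}(\bL)$ as a row
$[\varphi_{(\beta)}(\bL)]_{\beta\in S}$ of operators from
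$F(\cD_{\bT'})$ to $F(\cD_\bT)$.

\begin{theorem}\label{main}
Let $\bT\in\cD_f(\cH)$ be pure, let $\bT'\in\cD_f(\cH')$, and let $\bX$
be an intertwining row contraction. For every admissible $U$, the
operator $\varphi_{U^*}(\bL)$ is a multi-analytic contraction, and
$$
K_{\bT'}X_\beta^*=\varphi_{(\beta)}(\bL)^*K_\bT,\qquad
K_\bT T_i^*=W_i^*K_\bT,\qquad K_{\bT'}T_i'^*=W_i^*K_{\bT'}
$$
for all $\beta\in S$ and $i=1,\ldots,n$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{output} and \eqref{poisson}, only the first
relation needs proof. Fix $h\in\cH$ and write \eqref{iso} with $T_w^*h$
in place of $h$. Since $T_\alpha^*T_w^*=T_{w\alpha}^*$ and
$X_\beta^*T_w^*=T_w'^*X_\beta^*$, the result is \eqref{traj} for
$$
u=K_\bT h,\qquad x=(\Delta_\bX T_w^*h)_w,\qquad
y=(K_{\bT'}X_\beta^*h)_{\beta\in S}.
$$
This trajectory is stable, because \eqref{orbit} and purity give
$\|x\|_j^2\le\langle\Phi_\bT^j(I)h,h\rangle\to0$. By Lemma \ref{output},
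$y=\varphi_{U^*}(\bL)^*u$. The proof is complete.
\end{proof}

To obtain \cite[Theorem 2.4]{Po}, let
$g=\sum_{\beta\in S}c_\beta Z_\beta'$ be a positive regular polynomial in
$m$ variables, with $S=\{\beta\in\FF_m^+:1\le|\beta|\le k'\}$. Let
$\bY=(Y_1,\ldots,Y_m)\in\cD_g(\cH',\cH)$ intertwine $\bT'$ and $\bT$.
Then $X_\beta:=\sqrt{c_\beta}\,Y_\beta$ is an intertwining row
contraction, $\Delta_\bX$ is the defect operator of $\bY$ in $\cD_g$, and
Theorem \ref{main} gives
$$
K_{\bT'}Y_\beta^*=\frac1{\sqrt{c_\beta}}\,\varphi_{(\beta)}(\bL)^*K_\bT
\qquad\text{whenever }c_\beta>0 .
$$

\begin{remark}
Three points should be kept in mind when comparing with \cite{Po}.

(a) The intertwining hypothesis has to mean that each $Y_\beta$ with
$c_\beta>0$ is defined and satisfies $Y_\beta T_i'=T_iY_\beta$. This is
what the proof in \cite{Po} uses. It follows from the relations for
$Y_1,\ldots,Y_m$ if $g$ is linear or $\bT'=\bT$, which are the cases
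applied there. It cannot be weakened: the conclusion implies
$K_{\bT'}(Y_\beta^*T_i^*-T_i'^*Y_\beta^*)=0$, and $K_{\bT'}$ is an
isometry when $\bT'$ is pure.

(b) The last summand in \eqref{iso} is missing from the displays
\cite[(2.1), (2.2)]{Po}, but it is present in the proof of
\cite[Lemma 2.2]{Po}.

(c) The displayed definition of the transfer function in \cite{Po} has
$\Gamma_1B^*$ where \eqref{transfer} has $\Gamma_rB^*$. The limit is the
same. Indeed, $s=(I-D\Gamma_r^*)^{-1}Cv$ satisfies
$s=Cv+D\Gamma_r^*s$, so that $\|s\|^2\le\|v\|^2+r^2\|s\|^2$. The two
expressions therefore differ in norm by at most
$(1-r^2)^{-1/2}(1-r^k)$, which tends to $0$.
\end{remark}

\section{Intertwining dilations on noncommutative varieties}

In this section we restrict Theorem \ref{main} to varieties. We first
recall the definitions from \cite{Po-domains}. The Hardy algebra
$F_n^\infty(\cD_f)$ is the weak$^*$ closure of the polynomials in $\bW$
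on $F(\mathbb C)$. Its functional calculus at a pure tuple $\bT$ is given
by $\chi(\bT)=K_\bT^*\chi K_\bT$. For a proper WOT-closed two-sided ideal
$J$, the variety $\cV_J(\cH)$ consists of the pure $\bT\in\cD_f(\cH)$
with $\chi(\bT)=0$ for all $\chi\in J$. Its model space is
$\cN_J:=\bigcap_{\chi\in J}\ker\chi^*$.

By \eqref{poisson}, the range of the isometry $K_\bT$ is invariant under
every $\chi^*$, so $\chi^*K_\bT=K_\bT\chi(\bT)^*$. Hence
\begin{equation}\label{range}
K_\bT\cH\subseteq\cN_J\otimes\cD_\bT,\qquad\bT\in\cV_J(\cH).
\end{equation}
Viewed as a map into this subspace, $K_\bT$ is the constrained Poisson
kernel $K_{J,\bT}$. The space $\cN_J$ is invariant under $W_i^*$ because
$W_iJ\subseteq J$, and under $\Lambda_i^*$ because $\Lambda_i$ commutes
with $J$. Let $\bW^J$ and $\bL^J$ be the compressions of $\bW$ and $\bL$
to $\cN_J$; they are denoted by ${\bf B}$ and ${\bf C}$ in \cite{Po}.

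It follows that $\varphi_{U^*}(\bL)^*$ maps $\cN_J\otimes\cG$ into
$\cN_J\otimes\cG'$. The corresponding compression $\varphi_{U^*}(\bL^J)$
of $\varphi_{U^*}(\bL)$ is therefore a contraction intertwining the
$W_i^J$. It is the strong limit of \eqref{transfer} with $\bL^J$ in place
of $\bL$. The next two results contain \cite[Theorems 3.1 and 2.5]{Po}.

\begin{theorem}\label{variety}
Let $\bT\in\cV_J(\cH)$ and $\bT'\in\cV_J(\cH')$, let $\bX$ be an
intertwining row contraction, and let $U$ be admissible. Then
$$
K_{J,\bT'}X_\beta^*=\varphi_{(\beta)}(\bL^J)^*K_{J,\bT},\quad
K_{J,\bT}T_i^*=(W_i^J)^*K_{J,\bT},\quad
K_{J,\bT'}T_i'^*=(W_i^J)^*K_{J,\bT'} .
$$
\end{theorem}

\begin{proof}
By \eqref{range}, these are the relations of Theorem \ref{main} with each
adjoint restricted to the model space.
\end{proof}

\begin{corollary}
If $\bT\in\cV_J(\cH)$, $\bT'\in\cV_J(\cH')$, and $X\in B(\cH',\cH)$
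satisfies $XT_i'=T_iX$ for all $i$, then there is
$M:\cN_J\otimes\cD_{\bT'}\to\cN_J\otimes\cD_\bT$ intertwining the $W_i^J$
such that $M^*K_{J,\bT}=K_{J,\bT'}X^*$ and $\|M\|=\|X\|$.
\end{corollary}

\begin{proof}
We may assume that $\|X\|=1$. Theorem \ref{variety}, with $S$ a single
point, provides such an $M$ with $\|M\|\le1$. Both Poisson kernels are
isometries, so $\|M\|\ge\|X\|$.
\end{proof}

\section{And\^o type dilations, inequalities, and universal models}

In this section we recover \cite[Theorems 4.1--4.4]{Po}. Let $g$ be as in
Section 2. Its ellipsoid $\cE_g$ is the regular domain of the linear part
$\sum_{l=1}^mc_lZ_l'$ of $g$. Two tuples \emph{commute} if every entry of
one commutes with every entry of the other. A \emph{hereditary polynomial}
is a linear combination of the monomials
$Z_\alpha Z_\beta'Z_\sigma'^*Z_\gamma^*$.

\begin{theorem}\label{ando}
Let $\bT\in\cV_J(\cH)$ and $\bY\in\cD_g(\cH)$ commute, and let $U$ be
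admissible for $\bT'=\bT$ and $X_\beta=\sqrt{c_\beta}\,Y_\beta$. Set
$\psi_l:=c_l^{-1/2}\varphi_{(l)}(\bL^J)$ for $l=1,\ldots,m$. Then
$\psi=(\psi_1,\ldots,\psi_m)$ lies in $\cE_g(\cN_J\otimes\cD_\bT)$,
commutes with $\bW^J$, and satisfies
\begin{equation}\label{dil}
K_{J,\bT}T_\alpha^*Y_\beta^*=(W_\alpha^J)^*\psi_\beta^*K_{J,\bT},
\qquad\alpha\in\FF_n^+,\ \beta\in\FF_m^+ .
\end{equation}
Moreover, for every square matrix $P$ of hereditary polynomials,
$$
\|P(\bT,\bY)\|\le\|P(\bW^J\otimes I_{\cD_\bT},\psi)\| .
$$
\end{theorem}

\begin{proof}
The operators $\sqrt{c_l}\,\psi_l$ are among the entries of a row
contraction, so $\psi\in\cE_g$. Theorem \ref{variety} gives
$K_{J,\bT}Y_l^*=\psi_l^*K_{J,\bT}$ and
$K_{J,\bT}T_i^*=(W_i^J)^*K_{J,\bT}$, and iteration yields \eqref{dil}.
Since $K_{J,\bT}$ is an isometry,
$$
T_\alpha Y_\beta Y_\sigma^*T_\gamma^*
=K_{J,\bT}^*\,W^J_\alpha\psi_\beta\psi_\sigma^*(W^J_\gamma)^*\,K_{J,\bT}.
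$$
Thus $P(\bT,\bY)$ is a compression of
$P(\bW^J\otimes I_{\cD_\bT},\psi)$.
\end{proof}

If $\bY$ also belongs to a variety in $\cD_g$, the roles of the two
tuples can be exchanged, and one may take the smaller of the two bounds.
Finally, a single $\psi$ can be chosen for all pairs.

\begin{theorem}
There is $\psi\in\cE_g(\cN_J\otimes\ell^2)$, commuting with
$\bW^J\otimes I_{\ell^2}$, such that
$$
\|P(\bT,\bY)\|\le\|P(\bW^J\otimes I_{\ell^2},\psi)\|
$$
for every square matrix $P$ of polynomials in the $Z_i$ and $Z_l'$, every
Hilbert space $\cH$, and all commuting $\bT\in\cV_J(\cH)$ and
$\bY\in\cE_g(\cH)$. When $J=\{0\}$, the inequality holds for all
$\bT\in\cD_f(\cH)$ commuting with $\bY$, pure or not.
\end{theorem}

\begin{proof}
The pairs in question are uniformly bounded, and their class is closed
under direct sums and under restriction to reducing subspaces. For each
of the countably many $P$ with coefficients in $\QQ+i\QQ$, choose a
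sequence of pairs along which $\|P(\bT,\bY)\|$ tends to its supremum over
the class. Passing to reducing subspaces, we may take all these pairs on
separable spaces. Apply Theorem \ref{ando} to their direct sum, with $g$
replaced by its linear part. The defect space of the sum is separable;
embed it in $\ell^2$ and extend $\psi$ by zero. The inequality then holds
for the chosen $P$, and hence for all $P$ by continuity in the
coefficients.

If $\bT\in\cD_f(\cH)$ and $0\le r<1$, then
$\Phi_{r\bT}^j(I)\le r^{2j}I$, so $r\bT$ is pure. Letting $r\to1$ gives
the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.~Agler and J.~E.~McCarthy, Distinguished varieties,
\emph{Acta Math.} {\bf 194} (2005), 133--153.

\bibitem{An} T.~And\^o, On a pair of commutative contractions,
\emph{Acta Sci. Math. (Szeged)} {\bf 24} (1963), 88--90.

\bibitem{Ar} A.~Arias, Projective modules on Fock spaces,
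\emph{J. Operator Theory} {\bf 52} (2004), 139--172.

\bibitem{BB} J.~A.~Ball and V.~Bolotnikov, Interpolation in the
noncommutative Schur--Agler class, arXiv:math/0506532.

\bibitem{BGH} J.~A.~Ball, G.~J.~Groenewald, and S.~ter Horst, Standard
versus strict Bounded Real Lemma with infinite-dimensional state space
III: The dichotomous and bicausal cases, arXiv:1804.08510.

\bibitem{BH} J.~A.~Ball and S.~ter Horst, A $W^*$-correspondence approach
to multi-dimensional linear dissipative systems, arXiv:0906.0988.

\bibitem{BTV} J.~A.~Ball, T.~T.~Trent, and V.~Vinnikov, Interpolation and
commutant lifting for multipliers on reproducing kernel Hilbert spaces,
\emph{Oper. Theory Adv. Appl.} {\bf 122} (2001), 89--138.

\bibitem{BV} J.~A.~Ball and V.~Vinnikov, Lax--Phillips scattering and
conservative linear systems: a Cuntz-algebra multidimensional setting,
\emph{Mem. Amer. Math. Soc.} {\bf 178} (2005), no.~837.

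\bibitem{BBD} S.~Barik, M.~Bhattacharjee, and B.~K.~Das, Commutant
lifting in several variables, arXiv:2004.02254.

\bibitem{BP} S.~Barik and S.~Panja, Noncommutative commutant lifting,
interpolation, and shift-invariant subspaces, arXiv:2609.11410.

\bibitem{DS} B.~K.~Das and J.~Sarkar, Ando dilations, von Neumann
inequality, and distinguished varieties, \emph{J. Funct. Anal.}
{\bf 272} (2017), 2114--2131.

\bibitem{G} J.~R.~Good, Interpolation and commutant lifting with weights,
arXiv:1608.04795.

\bibitem{Po-domains} G.~Popescu, Operator theory on noncommutative
domains, \emph{Mem. Amer. Math. Soc.} {\bf 205} (2010), no.~964.

\bibitem{Po-ball} G.~Popescu, And\^o dilations and inequalities on
noncommutative varieties, arXiv:1603.00790.

\bibitem{Po} G.~Popescu, And\^o dilations and inequalities on
noncommutative domains, arXiv:1701.00758.

\bibitem{S} D.~Sarason, Generalized interpolation in $H^\infty$,
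\emph{Trans. Amer. Math. Soc.} {\bf 127} (1967), 179--203.

\bibitem{SzF} B.~Sz.-Nagy and C.~Foia\c s, Dilatation des commutants
d'op\'erateurs, \emph{C. R. Acad. Sci. Paris S\'er. A} {\bf 266} (1968),
493--495.

\bibitem{vN} J.~von Neumann, Eine Spektraltheorie f\"ur allgemeine
Operatoren eines unit\"aren Raumes, \emph{Math. Nachr.} {\bf 4} (1951),
258--281.

\bibitem{W} J.~C.~Willems, Dissipative dynamical systems. Part I: General
theory, \emph{Arch. Rational Mech. Anal.} {\bf 45} (1972), 321--351.

\end{thebibliography}

\end{document}
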